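# Sum–integral interpolators: classification, optimal denominators, and a local remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Pommersheim constructed local Euler–Maclaurin formulas for lattice polytopes from squarefree expansions of the Todd series, and left the rational case open. We extend their construction to all polytopes with rational normals, remove its nesting and genericity hypotheses, and classify all sum–integral interpolators. We then show that the local coefficients can be given denominators independent of the polytope, and we determine the smallest possible denominators in every dimension. Finally, we prove a closed local formula for the remainder for $C^m$ functions, solving a problem left open by Berline and Vergne.

## 1. Introduction

### 1.1 Setting

Let $V=\mathbb R^n\supset M=\mathbb Z^n$, with duals $W\supset N$. We regard $x\in V$ as the linear function $y\mapsto\langle y,x\rangle$ on $W_{\mathbb C}$. All polyhedra are *semi-rational*: they are defined by finitely many inequalities $\langle w,x\rangle\ge a$ with $w\in N$ and $a\in\mathbb R$. They need not be simple or full-dimensional. Put
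$$S(P)=\sum_{x\in P\cap M}e^{-x},\qquad I(P)=\int_Pe^{-x}\,dm_P,$$
where $dm_P$ is normalized by the sublattice of $M$ parallel to $P$.

The tangent cone $T_FP$ along a face $F$ is defined by the inequalities that are tight on $F$. It is an *affine cone* $s+L^\vee$, where $s\in F$ and the rational cone $L\subset W$ is the normal cone.

Let $\mathcal O$ be the ring of holomorphic germs at $0\in W_{\mathbb C}$. A *family* is a map $\mu$ from affine cones to $\mathcal O$ that is invariant under translation by $M$. We write $\mu(L,s)=\mu(s+L^\vee)$. A family is an *interpolator* if
$$S(P)=\sum_{F\le P}\mu(T_FP)\,I(F)\tag{1}$$
for every polytope $P$. It is *additive* if $\mu(L,s)=\sum_i\mu(L_i,s)$ whenever the $L_i$ are the maximal cones of a rational fan subdividing $L$.

For lattice polytopes, (1) at $y=0$ is a *McMullen formula*
$$|P\cap M|=\sum_{F\le P}\alpha(L_F)\operatorname{vol}(F),\tag{2}$$
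where $L_F$ is the normal cone and $\alpha(L)=\mu(L,0)(0)$.

We write $g^{[d]}$ for the homogeneous component of degree $d$ of $g$. For $g\in\mathcal O$ it is zero when $d<0$.

### 1.2 Previous results

McMullen [Mc] proved that formulas (2) exist. Explicit ones are due to Morelli [Mo], Pommersheim–Thomas [PT] and Ring–Schürmann [RS].

Berline and Vergne constructed an additive interpolator from an inner product, for rational [BV1] and semi-rational [BV2] polyhedra. Garoufalidis and Pommersheim [GP] replaced the inner product by a *complement map*. This is a choice of complementary subspaces that must respect inclusions, and it may be defined only on generic cones. Fischer and Pommersheim [FP, Theorem 1] obtained these interpolators algebraically for lattice polytopes. They state that they were unable to extend the construction to rational polytopes [FP, §1.5].

The Berline–Vergne coefficients have unbounded denominators, already for $n=2$. For the standard inner product and $L=\operatorname{Cone}((1,0),(a,1))$, the formula in [FP, §7] gives
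$$\alpha(L)=\tfrac14-\tfrac1{12}\Big(a+\frac a{a^2+1}\Big).$$
I know of no earlier local formula shown to have bounded denominators in arbitrary dimension.

For smooth functions, Tate [Ta] and Berline–Vergne [BV2] proved local asymptotic expansions of Riemann sums. The introduction of [BV2] leaves open the problem of a closed formula for the remainder in the same local spirit. Karshon, Sternberg and Weitsman [KSW] have a remainder formula of Todd-operator type for simple lattice polytopes. At order $m$ it uses up to $mn$ derivatives. Brandolini et al. [B+] bound a remainder for solid-angle-weighted sums over dilated lattice simplices.

### 1.3 New results

For each rational subspace $U\subset W$, choose a linear projection $\pi_U:W\to U$. **No compatibility between these choices is required.** Write $\pi_L=\pi_{\operatorname{lin}L}$.

A cone $L=\operatorname{Cone}(w_1,\dots,w_k)$ is *basic* if the $w_i$ are part of a basis of $N$. In that case let $D_1,\dots,D_k$ be the coordinates on $\operatorname{lin}L$ in the basis $(w_i)$. Put $D_G=\prod_{w_i\in G}D_i$ for $G\le L$, and
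$$\operatorname{Td}(L,s)=\prod_{i=1}^k\frac{D_i\,e^{-\theta_{w_i}(s)D_i}}{1-e^{-D_i}},\qquad \theta_w(s)=\lceil\langle w,s\rangle\rceil-\langle w,s\rangle .$$

**Theorem 1 (classification and algebraic construction).**

(a) The map $\mu\mapsto\varphi$ given by $\varphi(L,s)=\mu(L,s)-\mu(L,s)\circ\pi_L$ is a bijection from the set of all interpolators onto the set of all families $\varphi$ with $\varphi(L,s)|_{\operatorname{lin}L}=0$. The interpolator $\mu$ is additive if and only if $\varphi$ is. In particular, $\varphi=0$ defines an additive interpolator $\mu^\pi$.

(b) For basic $L$ and any $s\in V$ there is a unique expansion
$$\operatorname{Td}(L,s)=\sum_{G\le L}\lambda_G|_{\operatorname{lin}L}\,D_G,\qquad \lambda_G=\lambda_G\circ\pi_G\in\mathcal O.\tag{3}$$
Its coefficients are $\lambda_G=\mu^\pi(G,s)$.

(c) Suppose that the projections on the faces of the basic cone $L$ come from a complement map. Then $\operatorname{Td}(L,s)=\sum_G\mu^\pi(G,s)D_G$ is the squarefree expansion in the ring $Z(L)$ of [FP].

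Every rational cone has a basic subdivision, so (b) and additivity determine $\mu^\pi$. Part (c) with $s=0$ is the construction of [FP]. With rational $s$ it is the extension they sought.

The freedom to choose the $\pi_U$ independently has arithmetic consequences. Call $\mu(L,s)^{[m-\dim L]}$ the *weight-$m$ part* of $\mu(L,s)$. Define
$$H_m=\prod_{p\text{ prime}}p^{\lfloor m/(p-1)\rfloor},\qquad d(n,r)=\operatorname{lcm}\{j_1\cdots j_r:\ j_i\ge1,\ j_1+\dots+j_r\le n\},$$
with $d(n,0)=1$. Let $\delta(n,m)$ be the least common denominator of the degree-$m$ coefficients of $\prod_{i=1}^nz_i/(1-e^{-z_i})$. It divides $H_m$, with equality for $m\le n$ (see §4.1).

**Theorem 2 (optimal denominators).**

(a) Choose the projections so that $\pi_U(N)\subset N$ for all $U$. Then, for every $L$, the weight-$m$ part of $\mu^\pi(L,0)$ has coefficients in $\delta(n,m)^{-1}\mathbb Z$. For $s\in q^{-1}M$, that of $\mu^\pi(L,s)$ has coefficients in $(q^mH_m)^{-1}\mathbb Z$.

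(b) There is an additive interpolator $\mu^*$ that satisfies the bounds in (a) and also
$$\mu^*(L,0)(0)\in d(n,r)^{-1}\mathbb Z\qquad\text{whenever }\dim L=n-r.$$

(c) Both $\delta(n,m)$ and $d(n,r)$ are optimal. If $\mu$ satisfies (1) for all full-dimensional lattice polytopes, every common denominator of the weight-$m$ parts of the $\mu(L,0)$ is a multiple of $\delta(n,m)$. If $\alpha$ satisfies (2) for these polytopes, every common denominator of its values on $(n-r)$-dimensional cones is a multiple of $d(n,r)$.

For example, in dimension three the optimal denominators in (2) are $1$ at vertices, $6$ at edges and $2$ at facets. The construction in (a) is explicit, whereas (b) uses a compactness argument.

To state the remainder formula, let $V_j=\{x_1=\dots=x_j=0\}$. On each $V_j$ fix an interpolator $\mu_j$ of the form $\mu^\pi$. For example, orthogonal projections give the Berline–Vergne interpolators. By lattice translation, $\mu_j$ applies to affine cones $C\subset a+V_j$ with $a\in M$.

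For such a cone, with $j<n$, let $q_C\ge0$ generate the group $x_{j+1}(M\cap C_0)$, where $C_0$ is the lineality space of $C$. Define
$$\beta_j(C;h)=\mu_j(C)-q_C\,\frac{d}{dh}\,\mu_j\big(C\cap\{x_{j+1}\ge h\}\big).\tag{4}$$
The second term is omitted if $q_C=0$. Otherwise the Taylor coefficients being differentiated are periodic and piecewise polynomial in $h$ (see §5), and the derivative is taken away from their breakpoints.

Let $\mathcal Q_j(P)$ be the set of nonempty slices $P\cap(a+V_j)$ with $a\in M$. Put $c_j(E)=n-j-\dim E$.

**Theorem 3 (local remainder).** For every polyhedron $P$, every $m\ge1$ and every compactly supported $f\in C^m(V)$,
$$\sum_{x\in P\cap M}f(x)=\sum_{F\le P}\int_F\mu_0(T_FP)^{[<m-c_0(F)]}(-\partial)f\,dm_F+R_m(P,f),$$
where
$$R_m(P,f)=\sum_{j=0}^{n-1}\ \sum_{Q\in\mathcal Q_j(P)}\ \sum_{E\le Q}\int_E\beta_j(T_EQ;x_{j+1})^{[m-c_j(E)]}(-\partial)f(x)\,dm_E(x).$$
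The derivatives act on $f$ only. The main term is unchanged if $\mu_0$ is replaced by any other interpolator.

The remainder is local. On the relative interior of a face $F$, it integrates derivatives of $f$ of orders between $m-c_0(F)$ and $m$ against measures that depend only on $T_FP$ and are periodic along $F$.

For $n=1$ one has $\beta_0(\mathbb R;h)^{[m]}=-B_m(\{h\})y^m/m!$, where $B_m$ is the Bernoulli polynomial. Theorem 3 is then the classical Euler–Maclaurin formula with remainder.

## 2. The local equation

We use the following standard facts [Ba, BV1, BV2]. Their proofs need only the rationality of the normals.

* $S(P)$ and $I(P)$ continue meromorphically if $P$ contains no line, and are set equal to $0$ otherwise. Then $S$ and the full-dimensional integral are linear in the indicator function of $P$.
* **Brion's theorem.** $S(P)=\sum_vS(T_vP)$ and $I(P)=\sum_vI(T_vP)$, with sums over the vertices.
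* Duality of cones preserves linear relations among indicator functions.
* For a pointed affine cone, $S$ and $I$ become holomorphic at $0$ after multiplication by the product of the edge generators. Their homogeneous components have degree at least $-n$.

Let $L$ be a rational cone and $U=\operatorname{lin}L$. The cone $L^\vee/L^\perp$ is pointed in $V/L^\perp=U^*$, which we equip with the projected lattice. For $G\le L$ define meromorphic functions on $U_{\mathbb C}$ by
$$\sigma(L,s)=e^{s}\,S\big((s+L^\vee)/L^\perp\big),\qquad \iota(L,G)=I\big((L^\vee\cap G^\perp)/L^\perp\big).$$
Note that $\iota(L,L)=1$. For any family $\mu$, put
$$\varepsilon(L,s)=\sigma(L,s)-\sum_{G\le L}\mu(G,s)|_U\,\iota(L,G).$$
Both $\sigma$ and $\varepsilon$ depend only on the affine cone modulo $M$. We call $\varepsilon(L,s)=0$ the *local equation*.

The next lemma adapts the residue argument of [BV1].

**Lemma 4.** Let $u_1,\dots,u_p$ be the primitive edge generators of $L^\vee/L^\perp$. Then $u_1\cdots u_p\,\varepsilon(L,s)$ is holomorphic at $0$. If $u$ is one of the $u_i$, and $L'=L\cap u^\perp$ is the corresponding facet, then
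$$\big(u\,\varepsilon(L,s)\big)\big|_{u=0}=\varepsilon(L',s).$$

*Proof.* The first assertion follows from the last fact above.

Let $C=(s+L^\vee)/L^\perp$. Its projection along $u$ is $C'=(s+L'^\vee)/L'^\perp$. Above each lattice point $z\in C'$, the lattice points of $C$ form a progression $b(z)+\mathbb Z_{\ge0}u$. We have $|b(z)|=O(1+|z|)$, because the initial point of the fibre is piecewise affine in $z$. Hence
$$(1-e^{-u})S(C)=\sum_ze^{-b(z)},$$
and this series converges near any relative interior point of $L'$. On $u=0$ it equals $S(C')$. Therefore $(u\,\sigma(L,s))|_{u=0}=\sigma(L',s)$.

If $G\le L'$, integration along the fibres gives $(u\,\iota(L,G))|_{u=0}=\iota(L',G)$ in the same way. If $G\not\le L'$, then $u$ is not an edge of the face dual to $G$, so this restriction is $0$. Substituting into the definition of $\varepsilon$ proves the lemma. ∎

**Lemma 5.** A family is an interpolator if and only if it satisfies all local equations.

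*Proof.* Brion's theorem, applied to $P$ and to its faces, gives
$$S(P)-\sum_F\mu(T_FP)I(F)=\sum_ve^{-v}\,\varepsilon(T_vP).\tag{5}$$
This proves sufficiency.

Conversely, let $\mu$ be an interpolator, and suppose first that $\dim L=n$. The lattice polytope $P_0=\operatorname{conv}(0,u_1,\dots,u_p)$ has tangent cone $L^\vee$ at $0$. Apply (5) to $s+tP_0$ for $t=1,2,\dots$. By lattice invariance,
$$\sum_{v\in\operatorname{Vert}P_0}(e^{-v})^t\,\varepsilon(s+T_vP_0)=0.$$
The $e^{-v}$ are distinct nonzero elements of the field of meromorphic germs. By Vandermonde's determinant every coefficient vanishes. In particular $\varepsilon(L,s)=0$.

If $\dim L<n$, then $L$ is a facet of $L+\mathbb R_{\ge0}w$ for any $w\in N\setminus\operatorname{lin}L$. Lemma 4 and descending induction complete the proof. ∎

## 3. Proof of Theorem 1

**The bijection.** Suppose that $\mu$ is defined and satisfies the local equations for all cones of dimension less than $\dim L$. Put
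$$\nu(L,s)=\sigma(L,s)-\sum_{G\lneq L}\mu(G,s)|_U\,\iota(L,G).$$
Apply Lemma 4 with the provisional value $\mu(L,s)=0$. It shows that $u_1\cdots u_p\,\nu$ is holomorphic and vanishes on each hyperplane $u_i=0$. These hyperplanes are distinct, so $\nu$ is holomorphic at $0$.

The local equation for $L$ says exactly that $\mu(L,s)|_U=\nu(L,s)$. Its solutions are
$$\mu(L,s)=\nu(L,s)\circ\pi_L+\varphi(L,s),\qquad \varphi(L,s)|_U=0.$$
Induction on $\dim L$ and Lemma 5 give the bijection.

**Additivity.** If $\mu$ is additive then so is $\varphi$, since the maximal cones of a subdivision have the same span.

Conversely, assume that $\varphi$ is additive. Let $\Sigma$ subdivide $L$, with maximal cones $L_i$. We follow the argument of [FP, §5]. The indicator functions of the $L_i$ sum to that of $L$ modulo lower-dimensional cones, and the duals of those cones in $U^*$ contain lines. Hence $\sigma(L,s)=\sum_i\sigma(L_i,s)$.

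For $G'\in\Sigma$, let $G$ be the smallest face of $L$ containing $G'$. In $U/\operatorname{lin}G'$, the images of the $L_i\supset G'$ subdivide the image of $L$. Dualize, and take full-dimensional integrals in $G'^\perp/L^\perp$. Since $L^\vee\cap G'^\perp=L^\vee\cap G^\perp$ spans $G^\perp$, we obtain
$$\sum_{L_i\supset G'}\iota(L_i,G')=\begin{cases}\iota(L,G)&\text{if }\dim G'=\dim G,\\0&\text{otherwise.}\end{cases}$$
Summing the local equations of the $L_i$ therefore gives
$$\sigma(L,s)=\sum_{G\le L}\ \Bigg(\sum_{\substack{G'\in\Sigma,\ G'\subset G\\ \dim G'=\dim G}}\mu(G',s)\Bigg)\Bigg|_U\,\iota(L,G).$$
By induction on dimension, the inner sum is $\mu(G,s)$ for $G\ne L$. Comparison with the local equation for $L$ shows that $g=\mu(L,s)-\sum_i\mu(L_i,s)$ vanishes on $U$. Thus
$$g=g-g\circ\pi_L=\varphi(L,s)-\sum_i\varphi(L_i,s)=0.$$

**Part (b).** If $L$ is basic, then $L^\vee/L^\perp$ is generated by the lattice basis $D_1,\dots,D_k$. Summing geometric series gives $D_L\,\sigma(L,s)=\operatorname{Td}(L,s)$, and integration gives $D_L\,\iota(L,G)=D_G$. So the local equation for $\mu^\pi$ is an expansion (3).

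For uniqueness, restrict (3) to $\operatorname{lin}G$. This gives the recursion
$$\lambda_G=\Bigg(\frac{\operatorname{Td}(G,s)-\sum_{G'\lneq G}\lambda_{G'}|_{\operatorname{lin}G}\,D_{G'}}{D_G}\Bigg)\circ\pi_G.\tag{6}$$

**Part (c).** A complement map gives subspaces $\Psi(G)$ with $V=\Psi(G)\oplus G^\perp$. The corresponding projection $\pi_G$ has kernel $\Psi(G)^\perp$. The ring $Z(L)$ is the quotient of $\mathbb C[[V]][[D_1,\dots,D_k]]$ by the elements
$$D_G(l_v-v),\qquad v\in\Psi(G),\qquad l_v=\sum_i\langle w_i,v\rangle D_i.$$
Squarefree expansions in $Z(L)$ are unique [FP, Proposition 4.2].

Now $\lambda_G$ is a power series in elements $v\in\Psi(G)$, and restriction to $\operatorname{lin}L$ replaces $v$ by $l_v$. Hence $\lambda_G|_{\operatorname{lin}L}D_G=\lambda_GD_G$ in $Z(L)$, and (c) follows from (3). ∎

*Remark.* In [FP], $\Psi$ may depend on the cone and not only on its span. The proofs of the bijection, (b) and (c) allow this without change. Additivity of $\mu^\pi$ under $\Sigma$ needs only that $\pi_{G'}=\pi_G$ when $G'\in\Sigma$ lies in a face $G$ of the same dimension. This holds for any complement map defined on these cones.

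## 4. Proof of Theorem 2

### 4.1 The explicit bound

We first recall the denominators of the Todd series. Fix a prime $p$. The series $1+\sum_{a\ge1}c_az^a$ with $v_p(c_a)\ge-a/(p-1)$ form a multiplicative group. Since $v_p((a+1)!)\le a/(p-1)$, this group contains $(1-e^{-qz})/(qz)$ and $e^{bz}$ for all integers $q\ge1$ and $b$. It follows that
$$q^mH_m\operatorname{Td}(L,s)^{[m]}\in\mathbb Z[D_1,\dots,D_k]\qquad(s\in q^{-1}M).\tag{7}$$
In particular, $\delta(n,m)$ divides $H_m$.

By von Staudt's theorem, the coefficient of $z^{p-1}$ in $z/(1-e^{-z})$ has $p$-adic valuation $-1$. For $m\le n$, take a degree-$m$ monomial with $\lfloor m/(p-1)\rfloor$ exponents equal to $p-1$ and all others at most $1$. Its coefficient has valuation $-\lfloor m/(p-1)\rfloor$. Thus $\delta(n,m)=H_m$ for $m\le n$.

Projections with $\pi_U(N)\subset N$ exist because $N\cap U$ is a direct summand of $N$. For such projections, all operations in (6) preserve integer coefficients:

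* Restriction sends $v\in M$ to $\sum_i\langle w_i,v\rangle D_i$.
* Multiplication and exact division by a monomial leave the coefficients unchanged.
* Composition with $\pi_G$ sends each $D_i$ to an element of $M$.

Moreover, (6) computes the weight-$m$ part of $\lambda_G$ from $\operatorname{Td}(G,s)^{[m]}$ and the weight-$m$ parts of the $\lambda_{G'}$. By induction, the definition of $\delta(n,m)$ and (7) give (a) for basic cones. Additivity gives it for all cones.

### 4.2 Optimizing the constant terms

Take $\mu^\pi$ as in (a), and let $\alpha(L)=\mu^\pi(L,0)(0)$. For $L=\{0\}$ we have $\alpha(L)=1$. Fix $1\le k\le n$, and put $r=n-k$ and $b=H_k/d(n,r)$. The number $b$ is an integer because $v_p(j)\le(j-1)/(p-1)$.

For a facet $G$ of $L$, let $n_{L/G}$ be the primitive generator of the image of $L$ in $W/\operatorname{lin}G$. If $\xi$ assigns a vector $\xi(G)\in M\cap G^\perp$ to $(k-1)$-dimensional cones $G$, put
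$$(\partial\xi)(L)=\sum_{G\text{ facet of }L}\langle n_{L/G},\xi(G)\rangle\qquad(\dim L=k).$$

**Lemma 6.** There is such an assignment $\xi_k$, defined and additive on all rational $(k-1)$-dimensional cones, with
$$H_k\alpha(L)+(\partial\xi_k)(L)\in b\mathbb Z$$
for all rational $k$-dimensional cones $L$. The function $\partial\xi_k$ is also additive.

*Proof. Step 1: one fan.* Let $\Sigma$ be a smooth projective fan, with toric variety $X$ and orbit closures $X_L$. Write $\Sigma(k)$ for its set of $k$-dimensional cones, and put $Y(\Sigma)=\bigoplus_{G\in\Sigma(k-1)}(M\cap G^\perp)$. We use these standard facts [Fu, Chapter 5; FS].

* $H^*(X,\mathbb Z)$ is torsion-free and is generated as a ring by divisor classes.
* The map $L\mapsto[X_L]$ identifies the cokernel of $\partial:Y(\Sigma)\to\mathbb Z^{\Sigma(k)}$ with $H^{2k}(X,\mathbb Z)$.
* The Euler characteristic $\chi(A)$ of a line bundle is a polynomial of degree at most $n$ in its divisor class $A$.
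* If $A$ is ample with polytope $P_A$, then $\chi(A)=|P_A\cap M|$. The face with normal cone $L\in\Sigma(k)$ has volume $A^r\cdot[X_L]/r!$.

Let $z=\sum_{L\in\Sigma(k)}\alpha(L)[X_L]$. Applying (2) to dilates of $P_A$ shows that $z\cdot A^r/r!$ is the degree-$r$ part of $\chi(A)$. This holds for ample $A$, and hence for all $A$. So, for any divisor classes $A_1,\dots,A_r$, the number $z\cdot A_1\cdots A_r$ is the coefficient of $t_1\cdots t_r$ in $\chi(\sum t_iA_i)$.

This polynomial is integer-valued, so it is an integer combination of products $\prod_i\binom{t_i}{j_i}$ with $\sum j_i\le n$. In each such product, the coefficient of $t_1\cdots t_r$ is $0$ or $\pm1/(j_1\cdots j_r)$. Thus $z$ pairs with $H^{2r}(X,\mathbb Z)$ into $d(n,r)^{-1}\mathbb Z$.

The class $H_kz$ is integral by (a). By Poincaré duality it is divisible by $b$. Consequently the finite set
$$\Xi(\Sigma)=\{\xi\in Y(\Sigma)/bY(\Sigma):\ H_k\alpha+\partial\xi\equiv0\pmod b\text{ on }\Sigma(k)\}$$
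is nonempty.

*Step 2: all cones.* Choose successively finer smooth projective fans $\Sigma_1,\Sigma_2,\dots$ such that every rational cone is a union of cones of some $\Sigma_i$. To obtain them, enumerate the rational hyperplanes, and alternately cut by the next hyperplane and resolve by stellar subdivisions. Both operations preserve projectivity.

Define a surjection $\rho:Y(\Sigma_{i+1})\to Y(\Sigma_i)$ by letting $(\rho\xi)(G)$ be the sum of $\xi(G')$ over the $(k-1)$-dimensional cones $G'\subset G$.

When $\partial\xi$ is summed over the maximal cones of a subdivision of a $k$-dimensional cone $L$, the interior walls cancel, since each occurs twice with opposite normals. A wall lying in a facet $G$ of $L$ occurs once, with normal $n_{L/G}$. This observation and the additivity of $\alpha$ show that $\rho$ maps $\Xi(\Sigma_{i+1})$ into $\Xi(\Sigma_i)$.

An inverse limit of nonempty finite sets is nonempty, so there is a compatible sequence of elements of the $\Xi(\Sigma_i)$. Since $\rho$ maps $bY(\Sigma_{i+1})$ onto $bY(\Sigma_i)$, this sequence lifts, one term at a time, to a compatible sequence $\xi^{(i)}\in Y(\Sigma_i)$.

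For a rational $(k-1)$-dimensional cone $G$ and large $i$, let $\xi_k(G)$ be the sum of $\xi^{(i)}(G')$ over the cones $G'\in\Sigma_i(k-1)$ contained in $G$. This is independent of $i$ and additive. By the same cancellation of walls, $(\partial\xi_k)(L)$ is the sum of $\partial\xi^{(i)}$ over the cones of $\Sigma_i(k)$ contained in $L$, for large $i$. Both assertions follow. ∎

For $\dim L=k$, now define
$$\mu^*(L,s)=\mu^\pi(L,s)+\frac{(\partial\xi_k)(L)}{H_k}-\frac{\xi_{k+1}(L)}{H_{k+1}},$$
with $\xi_0=\xi_{n+1}=0$. The last term is a linear function on $W$.

Let $F$ be a face of a polytope and let $u$ be parallel to $F$. The divergence theorem gives
$$u\,I(F)=\sum_{F'\text{ facet of }F}\langle n_{L_{F'}/L_F},u\rangle\,I(F').$$
So the corrections cancel in (1), and $\mu^*$ is an additive interpolator. The corrections of weight $k$ have denominator dividing $H_k=\delta(n,k)$, so the bounds in (a) persist. By Lemma 6, $\mu^*(L,0)(0)$ lies in $(b/H_k)\mathbb Z=d(n,r)^{-1}\mathbb Z$. This proves (b).

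### 4.3 Lower bounds

Apply the Vandermonde argument of Lemma 5 to the dilates of the standard simplex. It gives the local equation for the positive orthant $L$, that is,
$$\operatorname{Td}(L,0)=\sum_{G\le L}\mu(G,0)D_G.$$
Taking components of degree $m$ proves the optimality of $\delta(n,m)$.

Now suppose that $\alpha$ satisfies (2), and that $d\,\alpha(L)\in\mathbb Z$ whenever $\dim L=n-r$. Let $j_1,\dots,j_r\ge1$, with $j_0=n-\sum_{i\ge1}j_i\ge0$. Consider the product of dilated standard simplices $P=\prod_{i=0}^rt_i\Delta_{j_i}$. It has $\prod_i\binom{t_i+j_i}{j_i}$ lattice points. The coefficient of $t_0^0t_1\cdots t_r$ in this polynomial is
$$\prod_{i=1}^r\Big(1+\frac12+\dots+\frac1{j_i}\Big).$$
Face volumes have the form $\prod_it_i^{a_i}/a_i!$. By (2), the same coefficient is therefore a sum of values of $\alpha$ on $(n-r)$-dimensional cones, and so lies in $d^{-1}\mathbb Z$.

Fix a prime $p$, and replace each $j_i$ with $i\ge1$ by $p^{v_p(j_i)}\le j_i$. The harmonic sum up to $p^e$ has valuation $-e$, because its last term is the only one of that valuation. Hence $v_p(d)\ge\sum_{i\ge1}v_p(j_i)$. This holds for all $p$ and all choices of the $j_i$, so $d(n,r)$ divides $d$. ∎

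## 5. Proof of Theorem 3

### 5.1 Preliminaries

By (6) and additivity, for fixed $L$ each Taylor coefficient of $\mu^\pi(L,s)$ is a polynomial in finitely many of the functions $\theta_w(s)\in[0,1)$.

If $q_C>0$, choose $u\in M\cap C_0$ with $x_{j+1}(u)=q_C$. As $h$ varies, the cone $C\cap\{x_{j+1}\ge h\}$ moves by translation with velocity $u/q_C$. So the Taylor coefficients in (4) are piecewise polynomial with period $q_C$. Each is bounded uniformly in $h$ and over all real translates of $C$ on which $\mu_j$ is defined.

Intersecting $P$ with a large box around the support of $f$ changes no term of the theorem. We may therefore assume that $P$ is a polytope.

For a polytope $Q\subset a+V_j$ with $a\in M$, define the distribution
$$\mathcal T^j_m(Q)f=\sum_{E\le Q}\int_E\mu_j(T_EQ)^{[\le m-c_j(E)]}(-\partial)f\,dm_E.$$
Let $\tau^j_m(Q)$ be its Laplace transform, that is, its value on $f(x)=e^{-\langle y,x\rangle}$. The function $e^vI(T_vE)$ is homogeneous of degree $-\dim E$. So Brion's theorem and the local equations give
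$$\tau^j_m(Q)=\sum_{v\in\operatorname{Vert}Q}e^{-v}\big(e^vS(T_vQ)\big)^{[\le m-n+j]}.\tag{8}$$

A compactly supported distribution is determined by its Laplace transform. Hence $\mathcal T^j_m(Q)$ does not depend on the interpolator, and
$$\mathcal T^j_m(Q')=\mathcal T^{j+1}_{m-1}(Q')\qquad\text{for }Q'\in\mathcal Q_{j+1}(P).\tag{9}$$
All distributions below have order at most $m$, so identities between them hold on $C^m$ functions.

### 5.2 Slicing in one direction

For any polyhedron $A$, write $A^h=A\cap\{x_1\ge h\}$ and $A_h=A\cap\{x_1=h\}$.

**Lemma 7.** We have
$$\sum_{h\in\mathbb Z}\mathcal T^0_m(P_h)f=\mathcal T^0_{m-1}(P)f+\sum_{F\le P}\int_F\beta_0(T_FP;x_1)^{[m-c_0(F)]}(-\partial)f\,dm_F.$$

*Proof.* We compare Laplace transforms at a generic point $y$. Put $g(h)=\tau^0_m(P^h)$. This function is piecewise smooth. It equals $\tau^0_m(P)$ for $h\ll0$ and vanishes for $h\gg0$. We compute its derivative and its jumps.

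*The derivative.* Let $h$ avoid the integers, the heights of the vertices of $P$, and the breakpoints in (4). The vertices of $P^h$ that move with $h$ are the points $v_E(h)$ where edges $E$ of $P$ cross the hyperplane $x_1=h$. Put
$$\sigma_E(h)=e^{v_E(h)}S\big((T_EP)^h\big).$$
The second factor depends only on $\lceil h\rceil$. So $\dot\sigma_E=\dot v_E\,\sigma_E$, where the dot denotes $d/dh$. Since $\dot v_E$ is homogeneous of degree one in $y$, the following derivative telescopes:
$$\frac d{dh}\Big(e^{-v_E}\sigma_E^{[\le m-n]}\Big)=-e^{-v_E}\,\dot v_E\,\sigma_E^{[m-n]}=-e^{-v_E}\,\dot\sigma_E^{[m-n+1]}.\tag{10}$$

The faces of $P^h$ through $v=v_E(h)$ are $F^h$ and $F_h$, for the faces $F\supset E$ of $P$. The tangent cones along them are $T_FP$ and $(T_FP)^h$, respectively. The local equation at $v$ is therefore
$$\sigma_E(h)=\sum_{F\supset E}\Big(\mu_0(T_FP)\,I(T_vF^h-v)+\mu_0\big((T_FP)^h\big)\,I(T_vF_h-v)\Big).$$
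On the right, only the factors $\mu_0((T_FP)^h)$ depend on $h$. Also, $I(T_vF_h-v)$ is homogeneous of degree $1-\dim F$. Differentiate the component of degree $m-n+1$, substitute into (10), and sum over $E$. Brion's theorem for the polytopes $F_h$ gives
$$g'(h)=-\sum_F\Big(\frac d{dh}\mu_0\big((T_FP)^h\big)\Big)^{[m-c_0(F)]}I(F_h),$$
where $F$ runs over the faces crossing the hyperplane.

On such a face, $dm_{F_h}\,dh=q_{T_FP}\,dm_F$. By (4), the integral of the piecewise derivative is thus
$$\int_{\mathbb R}g'(h)\,dh=\sum_{F\le P}\int_F\big(\beta_0(T_FP;x_1)-\mu_0(T_FP)\big)^{[m-c_0(F)]}e^{-x}\,dm_F.\tag{11}$$

*The jumps.* Fix $h_0\in\mathbb R$, and use (8) to compute $g(h)$ for $h$ near $h_0$. The vertices of $P$ strictly above $h_0$ contribute constants. As $h\to h_0$, every other vertex of $P^h$ tends to a vertex $p$ of $P_{h_0}$.

The polytope $P$ agrees with $T_pP$ near $p$. So the vertices tending to $p$ are exactly the vertices of the polyhedron $(T_pP)^h$, and they have the same tangent cones. This polyhedron contains no line, because $p$ is a vertex of $P_{h_0}$. On each side of $h_0$, and close to it, the value of $S$ on each of these tangent cones is constant. By Brion's theorem, the one-sided limits of their total contribution are
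$$e^{-p}\Big(e^pS\big((T_pP)^{h_0\pm\eta}\big)\Big)^{[\le m-n]}$$
for small $\eta>0$.

Comparing lattice points gives
$$S\big((T_pP)^{h_0-\eta}\big)-S\big((T_pP)^{h_0+\eta}\big)=S\big(T_p(P_{h_0})\big).$$
Summing over $p$ and using (8), we obtain
$$g(h_0-)-g(h_0+)=\tau^0_m(P_{h_0}).$$
This vanishes when $h_0\notin\mathbb Z$, since the hyperplane then contains no lattice point.

The fundamental theorem of calculus now gives
$$\sum_{h\in\mathbb Z}\tau^0_m(P_h)=\tau^0_m(P)+\int_{\mathbb R}g'(h)\,dh.$$
The terms of (11) containing $\mu_0(T_FP)$ sum to $\tau^0_{m-1}(P)-\tau^0_m(P)$. This proves the lemma. ∎

### 5.3 Completion of the proof

Put
$$A_j=\sum_{Q\in\mathcal Q_j(P)}\mathcal T^j_{m-1}(Q)f.$$
Then $A_0$ is the main term of Theorem 3, and $A_n=\sum_{x\in P\cap M}f(x)$.

Apply Lemma 7 to each $Q\in\mathcal Q_j(P)$, inside its translate of $V_j$ and with the coordinate $x_{j+1}$. By (9), the left sides sum to $A_{j+1}$. Hence $A_{j+1}-A_j$ is the $j$-th summand of $R_m(P,f)$. Summing over $j$ proves the formula.

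It remains to check locality. The relative interiors of the faces $E$ of the slices are exactly the nonempty sets $\operatorname{relint}(F)\cap(a+V_j)$ with $F\le P$. For such a face,
$$T_EQ=T_FP\cap(a+V_j),\qquad 0\le c_j(E)\le c_0(F).$$
So the measures on $\operatorname{relint}F$ are restrictions of measures on $\operatorname{aff}F$ determined by $T_FP$, and the derivative orders are as stated. The construction commutes with lattice translations, so these measures are periodic along $F$. ∎

**Corollary 8.** For a polytope $P$, real $t\ge1$ and $f\in C^m(V)$,
$$\frac1{t^n}\sum_{x\in P\cap t^{-1}M}f(x)=\sum_{k<m}t^{-k}\sum_{F\le P}\int_F\mu_0(t\,T_FP)^{[k-c_0(F)]}(-\partial)f\,dm_F+O\big(t^{-m}\|f\|_{C^m(P)}\big).$$
The implied constant is independent of $t$ and $f$.

*Proof.* Apply Theorem 3 to $tP$ and $f(\cdot/t)$, after cutting $f$ off away from $P$. Only finitely many cones occur up to translation, so the coefficients of the $\beta_j$ are uniformly bounded by §5.1.

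Fix $F$ and $j$, and let $e$ be the dimension of the intersection of $V_j$ with the direction space of $F$. There are $O(t^{\dim F-e})$ slices of $\operatorname{relint}(tF)$, each of volume $O(t^e)$. The derivatives integrated over them have order at least $m-c_0(F)$. Their total contribution is therefore $O(t^{n-m}\|f\|_{C^m(P)})$. Dividing by $t^n$ gives the result. ∎

## References

[Ba] A. Barvinok, *Integer Points in Polyhedra*, European Mathematical Society, 2008.

[BV1] N. Berline and M. Vergne, Local Euler–Maclaurin formula for polytopes, *Mosc. Math. J.* 7 (2007), 355–386.

[BV2] N. Berline and M. Vergne, Local asymptotic Euler–Maclaurin expansion for Riemann sums over a semi-rational polyhedron, arXiv:1502.01671.

[B+] L. Brandolini, L. Colzani, B. Gariboldi, G. Gigante and A. Monguzzi, Euler–MacLaurin summation formula on polytopes and expansions in multivariate Bernoulli polynomials, arXiv:2203.06236.

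[FP] B. Fischer and J. Pommersheim, An algebraic construction of sum-integral interpolators, arXiv:2101.04845.

[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[FS] W. Fulton and B. Sturmfels, Intersection theory on toric varieties, *Topology* 36 (1997), 335–353.

[GP] S. Garoufalidis and J. Pommersheim, Sum-integral interpolators and the Euler–Maclaurin formula for polytopes, *Trans. Amer. Math. Soc.* 364 (2012), 2933–2958.

[KSW] Y. Karshon, S. Sternberg and J. Weitsman, Euler–Maclaurin with remainder for a simple integral polytope, *Duke Math. J.* 130 (2005), 401–434.

[Mc] P. McMullen, Weakly continuous valuations on convex polytopes, *Arch. Math.* 41 (1983), 555–564.

[Mo] R. Morelli, Pick's theorem and the Todd class of a toric variety, *Adv. Math.* 100 (1993), 183–231.

[PT] J. Pommersheim and H. Thomas, Cycles representing the Todd class of a toric variety, *J. Amer. Math. Soc.* 17 (2004), 983–994.

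[RS] M. H. Ring and A. Schürmann, Local formulas for Ehrhart coefficients from lattice tiles, arXiv:1709.10390.

[Ta] T. Tate, Asymptotic Euler–Maclaurin formula over lattice polytopes, *J. Funct. Anal.* 260 (2011), 501–540.
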